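# Weighted forms of the Rogers–Ramanujan–Gordon theorems, and Maass waveforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramanujan found that the sum of the largest parts of the partitions into distinct parts is a divisor convolution plus an error term. The error term is lacunary and comes from a Maass waveform. We show that this weighted form of Euler's theorem is the first case of a general law. We prove such an identity for both Rogers–Ramanujan identities, where the error is governed by a Hecke character of $\mathbb Q(\sqrt{15})$ and vanishes for almost all $n$. We then prove one for every Gordon identity, every Bressoud identity, and an infinite family of overpartition identities. In general the error is a combination of products of smaller modulus, with coefficients coming from Maass waveforms. Every real quadratic field occurs.

## 1. Introduction

Write $(a)_n=(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$, $T_n=n(n+1)/2$, and $D(q)=\sum_{n\ge1}q^n/(1-q^n)$.

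### 1.1 Previous results

Ramanujan's lost notebook contains the sum-of-tails identity
$$\sum_{v\ge0}\big((-q)_\infty-(-q)_v\big)=(-q)_\infty\Big(D(q)-\frac12\Big)+\frac12\sigma(q),\qquad \sigma(q)=\sum_{n\ge0}\frac{q^{T_n}}{(-q)_n}.\tag{1.1}$$
The left side counts partitions into distinct parts, weighted by the largest part. Andrews [2] proved (1.1) and pointed to the study of weighted counts of this kind. Chen and Ji [10] proved it combinatorially as a weighted form of Euler's theorem. They read multiplication by $D(q)$ as *rooting*, that is, adjoining a nonempty partition with equal parts.

The depth of (1.1) lies in its error term. Andrews, Dyson and Hickerson [3] used $\mathbb Q(\sqrt6)$ to show that almost all coefficients of $\sigma$ vanish, although every integer occurs infinitely often. Cohen [12] showed that they are Fourier coefficients of a Maass waveform.

Many sums of tails of infinite products have since been evaluated [4, 5, 20]. Bringmann and Kane [8] found some with error terms attached to $\mathbb Q(\sqrt2)$ and $\mathbb Q(\sqrt3)$. Separately, Lovejoy [16] constructed families of lacunary $q$-series, and Bringmann, Lovejoy and Rolen [9], using work of Zwegers [21], constructed families of $q$-hypergeometric Maass forms.

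To my knowledge, no analogue of (1.1) with a lacunary error was known for the Rogers–Ramanujan identities. Dixit, Kumar and Srivastava [14] recently asked whether the Rogers–Ramanujan partitions have a sum-of-tails identity with a $\sigma$-type error. They examined the tails of the product and a rank parity function, and left the question open. We truncate the difference side instead, and find a different error term.

### 1.2 The Rogers–Ramanujan case

The series $G=1/\big((q;q^5)_\infty(q^4;q^5)_\infty\big)$ counts partitions whose parts differ by at least 2. The series $H=1/\big((q^2;q^5)_\infty(q^3;q^5)_\infty\big)$ counts those with no part 1. Let $G_v$ and $H_v$ count the same partitions with largest part at most $v$.

**Theorem 1.** (a) *We have*
$$\sum_{v\ge0}(G-G_v)=G\,(D(q)-1)+1+\sigma_G,\qquad \sigma_G=\sum_{n\ge1}(-1)^{n-1}q^{T_n}(q)_{n-1},$$
$$\sum_{v\ge0}(H-H_v)=H\,(D(q)-1)+\sigma_H,\qquad \sigma_H=\sum_{n\ge0}(-1)^{n}q^{T_n}(q)_{n}.$$

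(b) *For $n\ge1$, let $\Delta(n)$ be the coefficient of $q^n$ in $\sigma_G$ (respectively $\sigma_H$), and let $N=60n-1$ (respectively $60n+11$). Write $N=N_1N_2$, where $N_1$ collects all prime factors $\equiv\pm1,\pm11\pmod{60}$. Then*
$$|\Delta(n)|=\begin{cases}\frac12\,\#\{\text{positive divisors of }N_1\}&\text{if }N_2\text{ is a square},\\ 0&\text{otherwise.}\end{cases}$$
*Only $O(X/(\log X)^{3/4})$ integers $n\le X$ have $\Delta(n)\neq0$, and $\Delta$ takes every integer value infinitely often.*

Thus, for almost all $n$, the sum of $\lambda_1+1$ over the partitions $\lambda$ of $n$ with gaps at least 2 is exactly the number of pairs $(\mu,\rho)$ of total size $n$, where $\mu$ has parts $\equiv\pm1\pmod5$ and $\rho$ is a nonempty partition with equal parts.

### 1.3 The general theorem

Describe an overpartition $\lambda$ by the number $f_j\ge0$ of its non-overlined parts $j$ and the number $g_j\in\{0,1\}$ of its overlined parts $j$. Ordinary partitions have all $g_j=0$. Fix $K\ge1$ and $i\ge1$, and impose
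$$f_1\le i-1,\qquad f_j+g_j+f_{j+1}\le K\quad(j\ge1).\tag{1.2}$$
Call $j\ge1$ *tight* if $f_j+g_j+f_{j+1}=K$. Its *block sum* is then $j(f_j+g_j)+(j+1)f_{j+1}$. Call $\lambda$ a *core* if it has no tight index. We consider three families:

- $\mathcal G$: the partitions satisfying (1.2) (Gordon [15]).
- $\mathcal B$: the members of $\mathcal G$ whose block sums are all $\equiv i-1\pmod 2$ (Bressoud [7]).
- $\mathcal O$: the overpartitions satisfying (1.2) (Lovejoy [17]; Chen, Sang and Shi [11]).

Their parameters are as follows. In each case $e=M-\kappa$ and $de=2$.

| family | range of $i$ | $M$ | $\kappa$ | $d$ | $e$ | $\Pi(y)$ | $\Lambda(q)$ |
|---|---|---|---|---|---|---|---|
| $\mathcal G$ | $1\le i\le K+1$ | $2K+3$ | $2K+1$ | 1 | 2 | $1$ | $D(q)$ |
| $\mathcal B$ | $1\le i\le K+1$ | $2K+2$ | $2K+1$ | 2 | 1 | $1$ | $2D(q^2)$ |
| $\mathcal O$ | $1\le i\le K$ | $2K+2$ | $2K$ | 1 | 2 | $(-yq)_\infty$ | $2D(q)-2D(q^2)$ |

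Put
$$\theta_{m,\ell}=\sum_{s\in\mathbb Z}(-1)^sq^{mT_s-\ell s}=(q^\ell;q^m)_\infty(q^{m-\ell};q^m)_\infty(q^m;q^m)_\infty,\qquad P_{m,\ell}=\frac{\Pi(1)\,\theta_{m,\ell}}{(q)_\infty}.$$
The classical theorems say that each family has generating function $P_{M,i}$.

We now define the weight. Let $S_j=\sum_{t\ge j}(2f_t+g_t)$. If $j$ is the largest tight index of $\lambda$, set
$$w(\lambda)=j(f_j+g_j)+(j+1)f_{j+1}+g_{j+1}+S_{j+2}.$$
If $\lambda$ is a core, set $w(\lambda)=1-i+S_1$.

For an ordinary partition that is not a core, $w$ is the last block sum plus twice the number of larger parts. **For $K=1$ and $\lambda$ nonempty, $w(\lambda)$ is the largest part.**

Finally, for $1\le\ell\le\kappa-1$ define
$$E_\ell(q)=\sum_{\substack{s,\nu\in\mathbb Z\\ |\nu+\frac12-\frac\ell\kappa|<|s+\frac12-\frac iM|}}(-1)^{s+\nu}q^{MT_s-is-\kappa T_\nu+\ell\nu}.\tag{1.3}$$
This is a power series (see §4). The substitution $\nu\to-\nu$ shows that $E_{\kappa-\ell}=E_\ell$.

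**Theorem 2.** *For each of the three families, each $K\ge1$ and each $i$ in the stated range,*
$$\sum_\lambda\Big(w(\lambda)+\frac{\kappa-1}2\Big)q^{|\lambda|}=\Lambda(q)\,P_{M,i}(q)+\frac12\sum_{\ell=1}^{\kappa-1}P_{\kappa,\ell}(q)\,E_\ell(q).\tag{1.4}$$

**Theorem 3.** *Let $\delta=\frac{(M-2i)^2}{8M}-\frac{(\kappa-2\ell)^2}{8\kappa}$.*

(a) *There is a Maass waveform $\eta^{1/2}\sum_{n\in\mathbb Q^\times}c(n)K_0(2\pi|n|\eta)\exp(2\pi\iota n\xi)$ of eigenvalue $1/4$ on a congruence subgroup such that $q^\delta E_\ell=\sum_{n>0}c(n)q^n$. Here $\iota=\sqrt{-1}$ and the variable is $\xi+\iota\eta$. It is a theta series of the real quadratic field $\mathbb Q(\sqrt{M\kappa})$.*

(b) *The coefficient of $q^n$ in $E_\ell$ is $O(n^\epsilon)$, and is nonzero for only $O(X/\sqrt{\log X})$ integers $n\le X$. If $E_\ell\ne0$, its coefficients are unbounded.*

(c) *In every identity (1.4), some $E_\ell$ is nonzero. Every real quadratic field occurs for infinitely many of these identities.*

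For $K=1$, the three families give the following.

- Family $\mathcal B$ with $i=1$ consists of the partitions into distinct even parts. Then (1.4) is Ramanujan's identity (1.1) at $q^2$, with $E_1=\sigma(q^2)$ displayed as an indefinite theta series. The field is $\mathbb Q(\sqrt3)$, to which $\sigma$ is also known to be attached [12].
- Family $\mathcal G$ leads to Theorem 1.
- Family $\mathcal O$ has $E_1$ equal to the $\mathbb Q(\sqrt2)$ series $W_1$ of [13].

**What is new.** The new results are the identities of Theorem 1, the formula for their coefficients, the statistic $w$, and Theorem 2 for all $K\ge2$. The series $\sigma_H$ and $-\sigma_G$ themselves occur in [9] as $F_1(1,1;q)$ and $F_3(1,1;q)$. The authors of [9] suspected that their series come from Hecke characters but did not identify them; §6 does so for these two. Once (1.3) is known, Theorem 3(a) follows by established methods [9, 21].

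**Example.** Take $\mathcal G$ with $K=2$, $i=3$, so that $M=7$. The partitions $5$, $4+1$, $3+2$, $3+1+1$ have $w+2=2,4,7,6$, with total $19$. The coefficient of $q^5$ in $D(q)P_{7,3}$ is $16$. We have $E_1=q^2-q^4+O(q^6)$ and $E_2=q+q^2-q^3+O(q^6)$, and the coefficient of $q^5$ in $HE_1+GE_2$ is $3$.

In §§2–4 we work with formal Laurent series in $q$, whose coefficients are Laurent polynomials in the other variables.

## 2. A functional equation

Let $W(y)=\sum_\lambda y^{w(\lambda)}q^{|\lambda|}$, summed over the chosen family.

### 2.1 Cores

For $a\in\mathbb Z$ put
$$C_a(x,\beta)=\sum_{r\ge0}h_r(x,\beta)\big(q^{-ra}-(xq^{r+1})^a\big),\qquad J_a(x,\beta)=C_a(x,\beta)+\beta x\,C_{a-1}(x,\beta),$$
where
$$h_r(x,\beta)=(-1)^rx^{Kr}q^{2KT_r}\,\frac{(\beta+q)\cdots(\beta+q^r)\,(-\beta xq^{r+1})_\infty}{(q)_r\,(xq^{r+1})_\infty}.$$
Thus $C_a$ is Andrews' function $H_{K,a}(-\beta/q;xq;q)$. It satisfies [1, Lemma 7.1]
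$$C_a(x,\beta)-C_{a-1}(x,\beta)=(xq)^{a-1}J_{K+1-a}(xq,\beta).\tag{2.1}$$
To check (2.1) for every $a\in\mathbb Z$, write its left side as
$$\sum_r h_r\big[q^{-ra}(1-q^r)+(xq^{r+1})^{a-1}(1-xq^{r+1})\big]$$
and use
$$(1-q^{r+1})h_{r+1}(x,\beta)=-x^Kq^{K(r+2)}(\beta+q^{r+1})h_r(xq,\beta),$$
$$(1-xq^{r+1})h_r(x,\beta)=q^{-Kr}(1+\beta xq^{r+1})h_r(xq,\beta).$$

**Lemma 4.**

1. *For $0\le a\le K$, the series $C_a$ counts overpartitions with $f_1\le a-1$ and all $f_j+g_j+f_{j+1}\le K-1$, where $x$ marks parts and $\beta$ marks overlined parts. If $\beta=0$, this also holds for $a=K+1$.*
2. $J_{K+1}(xq,\beta)=J_1(x,\beta)$.
3. $(1+\beta/q)\,C_a(x,\beta/q)=J_a(x,\beta)+(\beta/q)J_{a+1}(x,\beta)$.

*Proof.* (1) Take such an overpartition with $f_1=a-1$, so that $f_2\le K-a-g_1$. Subtract 1 from every part. This shows that the generating functions satisfy (2.1) for $1\le a\le K$. Together with $C_0=0$ and $C_a(0,\beta)=1$, these equations determine the series, by induction on the power of $x$. If $\beta=0$, then (2.1) gives $C_{K+1}=C_K$, as required.

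(2) The definition gives $C_0=0$ and $C_{-1}=-C_1/(xq)$. Put $a=0$ in (2.1).

(3) We have
$$(1+\beta/q)h_r(x,\beta/q)=(1+\beta q^{-r-1})(1+\beta xq^r)\,h_r(x,\beta).$$
The factor on the right equals $(1+\beta x/\rho)(1+\beta\rho/q)$ both for $\rho=q^{-r}$ and for $\rho=xq^{r+1}$. This is the factor that multiplies $h_r\rho^a$ in $J_a+(\beta/q)J_{a+1}$. ∎

### 2.2 Slots

Let $c_1=i-1$ and $c_j=K-f_{j-1}-g_{j-1}$ for $j\ge2$. Then (1.2) says that $f_j\le c_j$ for all $j$.

A *slot* of $\lambda$ is a pair of integers $(j,a)$ with $j\ge1$ and $f_j<a\le c_j$, such that $\lambda$ has no tight index $\ge j$. Its *value* is $v=(j+1)K-a+S_j$.

**Lemma 5.** *The value is a bijection from the slots of $\lambda$ to the integers $v\ge w(\lambda)+2K$.*

*Proof.* Put $u_j=(j+1)K-c_j+S_j$. Then $u_{j+1}=(j+1)K-f_j+S_j$. So for fixed $j$ the values fill the interval $[u_j,u_{j+1})$, and $u_j\to\infty$.

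If $\lambda$ is a core, the first interval starts at $u_1=w(\lambda)+2K$. If $p$ is the largest tight index, the first interval starts at
$$u_{p+1}=(p+2)K+f_{p+1}+g_{p+1}+S_{p+2}=w(\lambda)+2K.\qquad∎$$

**Proposition 6.** *Put $z=yq$. Then*
$$W(y)=y^{1-i}C_i(y^2,0)+\frac{z^{2K}}{1-z^d}\,W(z)\qquad\text{for }\mathcal G\text{ and }\mathcal B,$$
$$W(y)=y^{1-i}C_i(y^2,1/y)+\Big(1+\frac1z\Big)\frac{z^{2K}}{1-z}\,W(z)\qquad\text{for }\mathcal O.$$

*Proof.* By Lemma 4(1), the first term counts the cores. We count the other members.

*Family $\mathcal G$.* We use a form of Warnaar's particle motion [19]. Given $\lambda$ and a slot $(j,a)$ of value $v$, let $\lambda^+$ have frequency sequence
$$(f_1,\dots,f_{j-1},\ a,\ K-a,\ f_j,f_{j+1},\dots).$$
The slot conditions say precisely that $\lambda^+\in\mathcal G$ and that its largest tight index is $j$. Conversely, deleting the last tight pair of frequencies from a non-core gives a member of $\mathcal G$ together with a slot. Moreover $w(\lambda^+)=v$ and $|\lambda^+|=|\lambda|+v$. By Lemma 5, the non-cores contribute
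$$\sum_\lambda q^{|\lambda|}\sum_{v\ge w(\lambda)+2K}z^v=\frac{z^{2K}}{1-z}W(z).\tag{2.2}$$

*Family $\mathcal B$.* In the same construction, all tight indices of $\lambda$ are at most $j-2$, and they keep their block sums in $\lambda^+$. The new tight indices are $j$ and possibly $j-1$. Their block sums are $\equiv v\pmod 2$. Hence $\lambda^+\in\mathcal B$ if and only if $\lambda\in\mathcal B$ and $v\equiv i-1\pmod2$. Since $w(\lambda)\equiv i-1\pmod 2$ on $\mathcal B$, the denominator in (2.2) becomes $1-z^2$.

*Family $\mathcal O$.* Fix $j\ge1$ and a prefix $\pi=(f_t,g_t)_{t<j}$ satisfying (1.2). It determines $c_j$. Put $x_j=y^2q^{j+1}$, $\beta=1/y$, and
$$X(j,\pi,b)=q^{|\pi|}z^{(j+1)K-b}J_b(x_j,\beta).$$

First count the non-cores with prefix $\pi$, largest tight index $j$, $f_j=a$ and $g_j=g$. The block sum is $(j+1)K-a-g$. The remaining parts satisfy $g_{j+1}+f_{j+2}\le a+g-1$ and have no tight index. By Lemma 4(1), their contribution to $W(y)$ is $X(j,\pi,a+g)$. The range is
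$$0\le a\le c_j,\qquad g\in\{0,1\},\qquad 1\le a+g\le K.\tag{2.3}$$

Next, by Lemma 5, the expression (2.2) is still the sum of $q^{|\lambda|}z^v$ over all $\lambda$ and all slots. The slots $(j,a)$ of members with prefix $\pi$ contribute $q^{|\pi|}z^{(j+1)K-a}C_a(x_j,\beta/q)$. Multiply by $1+1/z=1+\beta/q$ and apply Lemma 4(3). We obtain the terms $X(j,\pi,a+g)$ in the range
$$1\le a\le c_j,\qquad g\in\{0,1\}.\tag{2.4}$$

The two ranges differ in two ways.

- Range (2.3) has the extra term $X(j,\pi,1)$, from $(a,g)=(0,1)$, for every $(j,\pi)$.
- Range (2.4) has an extra term from $(a,g)=(K,1)$ whenever $c_j=K$. Since $c_1=i-1<K$, these extra terms are exactly $X(j+1,\pi',K+1)$, where $j\ge1$ and $\pi'$ is any prefix $\pi$ extended by $f_j=g_j=0$.

By Lemma 4(2), $X(j+1,\pi',K+1)=X(j,\pi,1)$. So the totals agree. ∎

## 3. Solving and differentiating

Let $F(y)=W(y)/\Pi(y)$. In all three cases Proposition 6 becomes
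$$F(y)=V(y)+\frac{(yq)^{\kappa-1}}{1-(yq)^d}F(yq),$$
where
$$V(y)=y^{1-i}\sum_{r\ge0}\frac{(-1)^ry^{(\kappa-1)r}q^{\kappa T_r-ir}\,(1-y^{2i}q^{(2r+1)i})}{(q)_r\,(y^2q^{r+1})_\infty}.$$
All powers of $y$ in $F$ are at least $1-i$, so iteration converges:
$$F(y)=\sum_{m\ge0}\frac{y^{(\kappa-1)m}q^{(\kappa-1)T_m}}{(y^dq^d;q^d)_m}V(yq^m).$$
Collecting the terms with $m+r=s$ gives
$$F(y)=\frac{y^{1-i}}{(y^2q)_\infty}\sum_{s\ge0}y^{(\kappa-1)s}q^{(\kappa-1)T_s-is}\big(1-y^{2i}q^{(2s+1)i}\big)A_s(y),\tag{3.1}$$
where
$$A_s(y)=\sum_{m=0}^s\frac{(-1)^{s-m}q^{T_{s-m}+m}\,(y^2q)_{s+m}}{(q)_{s-m}\,(y^dq^d;q^d)_m}.$$

**Lemma 7.** *We have $A_s(1)=(-1)^sq^{(e+1)T_s}$ and $A_s'(1)/A_s(1)=(e+1)s-B_s$, where*
$$B_s=b_1+\dots+b_s,\qquad b_n=\frac{d\,q^{n-eT_n}(1+q^n)^{e-1}}{1-q^n}.$$

*Proof.* Fix $s\ge1$. In this proof put $z=yq^s$ and $p=yq^m$. Write the $m$th summand of $A_s$ as $U_m(1-zp)$. Then the $m$th summand of $A_{s-1}$ is $U_m(1-p/z)$, and, with $U_{s+1}=0$,
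$$U_{m+1}\big(1-(pq)^d\big)=q(1-zp)(1-p/z)\,U_m.$$
Let $Y_m=U_m(1-p^d)\,z(1+z)^{e-1}/p$. Then
$$Y_m-Y_{m+1}=U_m(1+z)^{e-1}(1+z^2-zp-zp^{d-1})=U_m\big(1-zp+z^{e+1}(1-p/z)\big).$$
The second equality is immediate for $(d,e)=(1,2)$ and for $(d,e)=(2,1)$. Summing over $m$ gives
$$A_s+z^{e+1}A_{s-1}=Y_0=(1-y^d)(1+z)^{e-1}(-1)^sq^{T_s+s}\frac{(y^2q)_{s-1}}{(q)_s}.$$
At $y=1$ the right side vanishes. Since $A_0=1$, this gives $A_s(1)$. Now differentiate at $y=1$ and divide by $A_s(1)$:
$$\frac{A_s'(1)}{A_s(1)}-\frac{A_{s-1}'(1)}{A_{s-1}(1)}-(e+1)=-b_s.\qquad∎$$

Put $t_s=(-1)^sq^{MT_s-is}$, so that $t_{-s-1}=-q^{(2s+1)i}t_s$. Write $\theta=\theta_{M,i}=\sum_{s\in\mathbb Z}t_s$.

At $y=1$, (3.1) gives $(q)_\infty F(1)=\theta$, which is the classical theorem $W(1)=P_{M,i}$. Differentiating (3.1) gives
$$(q)_\infty F'(1)=(1+2D(q))\,\theta+Z,\tag{3.2}$$
where
$$Z=\sum_{s\ge0}\big[(Ms-i-B_s)\,t_s+(Ms+i-B_s)\,t_{-s-1}\big].$$

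## 4. Proof of Theorem 2

We show that $R=\frac12\sum_{\ell=1}^{\kappa-1}\theta_{\kappa,\ell}E_\ell$ differs from $Z$ by an explicit multiple of $\theta$.

**Step 1: the range of summation.** In (1.3) put $j=\kappa\nu-\ell$. The inequality becomes
$$\Big|j+\frac\kappa2\Big|<\Big|\kappa s-i+\frac\kappa2+\frac{ei}M\Big|.$$
In every case $0<ei/M<1$, so the two sides are never equal. Also $i\le M/2$. Hence $j$ runs through the integers in
$$I_s=\begin{cases}[\,i-\kappa s-\kappa,\ \kappa s-i\,]&s\ge0,\\ [\,\kappa s-i+1,\ i-\kappa s-\kappa-1\,]&s<0.\end{cases}$$
There are $2|n_s|$ of them, where $n_s=\kappa s+\frac{\kappa+1}2-i$.

For $r\in\mathbb Z$, the expression $MT_s-is+\kappa T_r+rj$ is linear in $j$. At $j=\kappa s-i$ and at $j=i-\kappa s-\kappa$ it equals, respectively,
$$eT_s+\kappa T_{s+r}-i(s+r)\qquad\text{and}\qquad eT_s+\kappa T_{s-r}-i(s-r).\tag{4.1}$$
Both are at least $eT_s$. Taking $r=-\nu$ shows that every exponent in (1.3) is at least $eT_s$, so $E_\ell$ is a power series. Both expressions in (4.1) have positive definite quadratic part, which justifies the rearrangements below.

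**Step 2: summing over $j$.** We have
$$(-1)^\nu q^{-\kappa T_\nu+\ell\nu}\,\theta_{\kappa,\ell}=\sum_{r\in\mathbb Z}(-1)^rq^{\kappa T_r+rj}.$$
This vanishes for $\ell=\kappa$, so we may include the multiples of $\kappa$ among the $j$. Thus
$$R=\frac12\sum_{s,r\in\mathbb Z}t_s(-1)^rq^{\kappa T_r}\sum_{j\in I_s}q^{rj}.$$
Let $\operatorname{sg}(s)=1$ for $s\ge0$ and $\operatorname{sg}(s)=-1$ for $s<0$. For $r\ne0$ the inner sum is
$$\operatorname{sg}(s)\,\frac{q^{r(i-\kappa s-\kappa)}-q^{r(\kappa s-i+1)}}{1-q^r}.$$
The substitution $r\to-r$ shows that the two terms of the numerator contribute equally to $R$. Keep the first, put $p=s-r$, and use (4.1):
$$R=\sum_{p\in\mathbb Z}(|n_p|+L_p)\,t_p,\qquad L_p=\sum_{s\ne p}\operatorname{sg}(s)\frac{q^{e(T_s-T_p)}}{1-q^{s-p}}.\tag{4.2}$$

**Step 3: evaluating $L_p$.**

**Lemma 8.** *For $p\ge0$,*
$$L_{-p-1}=L_p+1,\qquad L_p=L_0+ep-B_p,\qquad L_0=2D(q)-dD(q^d).$$

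*Proof.* We use two evident cancellations:
$$\sum_{s\in\mathbb Z}\operatorname{sg}(s)q^{eT_s}=0,\qquad\sum_{s\in\mathbb Z}\operatorname{sg}(s)q^{(s+1)^2}=-1.\tag{4.3}$$
For the first claim, replace $s$ by $-s-1$ in $L_{-p-1}$, and use $\frac1{1-x}+\frac1{1-x^{-1}}=1$ together with (4.3).

For the second, write $L_p=\sum_{r\ne0}\operatorname{sg}(p+r)\,q^{e(T_r+rp)}/(1-q^r)$. Let $p\ge1$. The signs $\operatorname{sg}(p+r)$ and $\operatorname{sg}(p-1+r)$ differ only at $r=-p$. Therefore
$$L_p-L_{p-1}=-\sum_{r\ne0}\operatorname{sg}(p-1+r)\,q^{e(T_r+r(p-1))}(1+q^r)^{e-1}-\frac{2q^{p-eT_p}}{1-q^p}.$$
Apply (4.3) with $s=p-1+r$. The first term, including its minus sign, equals $1$ if $e=1$ and $2+q^{-p^2}$ if $e=2$. In both cases $L_p-L_{p-1}=e-b_p$.

Finally,
$$L_0=\sum_{s\ge1}\frac{q^{eT_s}+q^{eT_{s-1}+s}}{1-q^s}.$$
For $e=2$ this is $\sum_{a,b\ge1}q^{ab}=D(q)$, sorted by $s=\min(a,b)$. For $e=1$, the coefficient of $q^n$ is twice the number of factorizations $2n=s(s+1+2k)$ with $s\ge1$ and $k\ge0$. That is twice the number of odd divisors of $n$, so $L_0=2D(q)-2D(q^2)$. ∎

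**Step 4: conclusion.** Lemma 8 turns (4.2) into
$$R=Z+\Big(2D(q)-dD(q^d)+\frac{\kappa+1}2\Big)\theta.$$
Comparing with (3.2) gives
$$(q)_\infty\Big(F'(1)+\frac{\kappa-1}2F(1)\Big)=dD(q^d)\,\theta+R.$$
For $\mathcal G$ and $\mathcal B$ this is (1.4). For $\mathcal O$, use $W=\Pi F$ and
$$\frac{\Pi'(1)}{\Pi(1)}=\sum_{n\ge1}\frac{q^n}{1+q^n}=D(q)-2D(q^2).\qquad∎$$

## 5. Proof of Theorem 3

Let $\mathcal L$ be the set of points
$$v=(a,b)=\Big(s+\frac12-\frac iM,\ \nu+\frac12-\frac\ell\kappa\Big),\qquad s,\nu\in\mathbb Z.$$
Put $\varepsilon(v)=(-1)^{s+\nu}$ and $Q(v)=(Ma^2-\kappa b^2)/2$. Then
$$q^\delta E_\ell=\sum_{v\in\mathcal L,\ |b|<|a|}\varepsilon(v)q^{Q(v)}.$$
By Step 1 of §4, no point of $\mathcal L$ has $|a|=|b|$. Since $\kappa^2<M\kappa<(\kappa+1)^2$, the number $M\kappa$ is not a square. So $Q$ does not vanish on $\mathcal L$.

The $Q$-reflections in the vectors $(1,\pm1)$ are
$$\rho_\pm(v)=v-d\,(Ma\mp\kappa b)\,(1,\pm1).$$
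On $\mathcal L$ we have $Ma\mp\kappa b\in\frac e2+\mathbb Z$, so $d(Ma\mp\kappa b)\in\mathbb Z$. Hence both reflections preserve $\mathcal L$ and $\varepsilon$.

Write a vector with $Q>0$ as $\pm\sqrt{2Q}\,(\cosh t/\sqrt M,\ \sinh t/\sqrt\kappa)$. The cone $|b|<|a|$ is $|t|<t_0$, where $\tanh t_0=\sqrt{\kappa/M}$. The map $\rho_\pm$ changes the overall sign and sends $t$ to $\pm2t_0-t$.

So every orbit of $\langle\rho_+,\rho_-\rangle$ in $\mathcal L\cap\{Q>0\}$ is free and meets the cone exactly once. The product $\gamma=\rho_+\rho_-$ is the hyperbolic rotation $t\mapsto t+4t_0$, and it generates a subgroup of index 2. Therefore
$$q^\delta E_\ell=\frac12\sum_{\substack{v\in\mathcal L/\langle\gamma\rangle\\ Q(v)>0}}\varepsilon(v)q^{Q(v)}.\tag{5.1}$$

**(a)** Let $Q_t^+$ be the positive form $(Ma^2+\kappa b^2)/2$ composed with hyperbolic rotation by $-t$. By Siegel's transformation law [18] (see also [21]), the function
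$$\Theta_t(\xi+\iota\eta)=\eta^{1/2}\sum_{v\in\mathcal L}\varepsilon(v)\exp\big(2\pi\iota\,\xi Q(v)-2\pi\eta\,Q_t^+(v)\big)$$
is invariant under a congruence subgroup that does not depend on $t$. It has moderate growth, locally uniformly in $t$. It has period $4t_0$ in $t$, because $\gamma$ preserves $\mathcal L$ and $\varepsilon$.

For each $v$ there is a real $t_v$ with $Q_t^+(v)=|Q(v)|\cosh2(t-t_v)$. Also $\int_{\mathbb R}\exp(-x\cosh2t)\,dt=K_0(x)$. Unfolding gives
$$\frac12\int_0^{4t_0}\Theta_t\,dt=\frac{\eta^{1/2}}2\sum_{v\in\mathcal L/\langle\gamma\rangle}\varepsilon(v)K_0(2\pi|Q(v)|\eta)\exp(2\pi\iota\,Q(v)\xi).$$
Each term has Laplace eigenvalue $1/4$. By (5.1), this is the required waveform.

**(b)** Let $\mathfrak o$ be the ring of integers of $\mathbb Q(\sqrt{M\kappa})$. The map $v\mapsto\alpha=2\kappa(Ma+b\sqrt{M\kappa})$ embeds $\mathcal L$ in $\mathfrak o$, and $\alpha$ has norm $8M\kappa^2Q(v)$. It turns $\gamma$ into multiplication by a unit $u$ of norm 1 and infinite order.

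Extend $\varepsilon$ by zero to $\mathfrak o$. It is then periodic modulo some positive integer $m$. By (5.1), the coefficient of $q^n$ in $E_\ell$ is $\frac12A\big(8M\kappa^2(n+\delta)\big)$, where
$$A(N)=\sum_{\alpha\in\mathfrak o/\langle u\rangle,\ \alpha\alpha'=N}\varepsilon(\alpha)\qquad(N>0).$$
The number of terms is at most a constant times the number of divisors of $N$, so it is $O(N^\epsilon)$. By Bernays' theorem [6], only $O(X/\sqrt{\log X})$ positive integers up to $X$ are norms.

Suppose $A(N)\ne0$. By Dirichlet's theorem for ray classes, infinitely many split primes $p\nmid N$ have the form $p=\pi\pi'$ with $\pi\equiv1\pmod m$. An element of norm $Np$ is divisible by exactly one of $\pi$ and $\pi'$, and dividing by it does not change $\varepsilon$. Hence $A(Np)=2A(N)$. Iterating shows that the coefficients are unbounded.

**(c)** Compare coefficients in (1.4). The last term has constant coefficient $\frac{\kappa+1}2-i$. If this is zero, then $i=K+1$ and the family is $\mathcal G$ or $\mathcal B$. In that case the coefficient of $q$ is 2 on the left and at most 1 in $\Lambda P_{M,i}$. So some $E_\ell$ is nonzero.

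For family $\mathcal O$ we have $M\kappa=(2K+1)^2-1$. For each squarefree $n>1$, Pell's equation $x^2-ny^2=1$ has infinitely many solutions with $x\ge3$ odd. Taking $2K+1=x$ gives the field $\mathbb Q(\sqrt n)$. ∎

**Remark.** The last term of (1.4) is exponentially smaller than the main term. For $q=\exp(-t)$ and $t\to0^+$, Poisson summation gives $\theta_{m,\ell}\asymp t^{-1/2}\exp(-\pi^2/(2mt))$ when $0<\ell<m$. Also $E_\ell=O(t^{-2})$ by (b). So if $\lambda$ is chosen with probability proportional to $q^{|\lambda|}$, the mean of $w(\lambda)$ is
$$\Lambda(q)-\frac{\kappa-1}2+O\Big(t^{-2}\exp\Big(-\frac{(M-\kappa)\pi^2}{2M\kappa t}\Big)\Big).$$

## 6. Proof of Theorem 1

Take family $\mathcal G$ with $K=1$. Then $P_{5,2}=G$, $P_{5,1}=H$ and $P_{3,1}=P_{3,2}=1$. Theorem 2 reads
$$W'(1)+W(1)=D(q)W(1)+E_1.\tag{6.1}$$

**(a)** Since $w(\varnothing)=1-i$, the sum of tails equals $W'(1)+i-1$. It remains to show that $E_1=\sigma_G$ for $i=2$ and $E_1=\sigma_H$ for $i=1$.

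Put $h=2-i$. The only core is empty, so Proposition 6 gives
$$W(y)=y^{h-1}\sum_{m\ge0}\frac{y^{2m}q^{m^2+hm}}{(yq)_m}.$$
By Euler's expansion of the infinite product,
$$\Phi(y):=\sum_{m\in\mathbb Z}y^{2m+h}q^{m^2+hm}(yq^{m+1})_\infty=\sum_{r\ge0}\frac{(-1)^rq^{T_r}}{(q)_r}\sum_{m\in\mathbb Z}y^{2m+h+r}q^{m(m+h+r)}.$$
The substitution $m\to-m-h-r$ shows that $\Phi(y)=\Phi(1/y)$. Hence $\Phi'(1)=0$.

In the first expression for $\Phi$, the terms with $m\ge0$ sum to $y(yq)_\infty W(y)$. The term with $m=-n<0$ contains the factor $1-y$, and its derivative at $y=1$ is $(-1)^nq^{T_n-hn}(q)_{n-1}(q)_\infty$. Therefore
$$W'(1)+W(1)-D(q)W(1)=\sum_{n\ge1}(-1)^{n-1}q^{T_n-hn}(q)_{n-1}.$$
Together with (6.1), this proves (a).

**(b)** We use standard facts about $\mathbb Z[\sqrt{15}]$. Its class number is 2, and its fundamental unit $4+\sqrt{15}$ has norm 1. By genus theory, an ideal prime to 30 is principal exactly when its norm is $\equiv\pm1,\pm11\pmod{60}$. Its generators have negative norm exactly when its norm is $\equiv-1,11\pmod{60}$.

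*The character.* Let $\chi_3$ and $\chi_4$ be the nontrivial characters modulo 3 and 4. Let $\omega$ be the character modulo 5 with $\omega(2)=\iota$. On elements prime to 30 define
$$\psi(A+B\sqrt{15})=(-1)^B\chi_3(A)\,\omega(A).$$
Since $A+B$ is odd, $\psi$ is multiplicative. It is invariant under conjugation, and $\psi(-1)=\psi(4+\sqrt{15})=1$. So it defines a character of the principal ideals prime to 30. Extend it to a Hecke character $\chi$ of all ideals prime to 30. Then
$$a(N)=\sum_{\operatorname{Norm}\mathfrak a=N}\chi(\mathfrak a)$$
is multiplicative. We claim that
$$a(60n-1)=2\,[q^n]\sigma_G,\qquad a(60n+11)=2\iota\,[q^n]\sigma_H.\tag{6.2}$$

*Proof of (6.2).* In (1.3) put $x=10s+5-2i$ and $u=6\nu+1$. The cone becomes $|u|/3<|x|/5$. The exponent equals $n$ exactly when $3x^2-5u^2=2N$. Reducing modulo 3, 4 and 5 shows that every integer solution of this equation has the stated form after unique sign changes of $x$ and $u$.

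The substitution $x=A+5B$, $u=A+3B$ identifies the integer solutions with the elements $\alpha=A+B\sqrt{15}$ of norm $-N$, and $(3+\sqrt{15})\alpha=3x+u\sqrt{15}$. The walls of the half-cone $|u|/3<x/5$ correspond to the rays through $5\pm\sqrt{15}$, and they contain no solutions. The ratio of these two numbers is the fundamental unit. Hence each ideal of norm $N$ has exactly one generator in this half-cone.

Finally,
$$\psi(\alpha)=\chi_4(x)\omega(x)\cdot\chi_4(u)\chi_3(u).$$
This is even in $x$ and even in $u$. At $(x,u)=(10s+5-2i,\,6\nu+1)$ it equals $\iota^{2-i}(-1)^{s+\nu}$. Each term of (1.3) corresponds to the two points $(|x|,\pm u)$ of the half-cone. This proves (6.2).

*Prime powers.* For $p>5$ there are three cases.

- If $p\equiv\pm1,\pm11\pmod{60}$, then $(p)=(\pi)(\pi')$ and $a(p^k)=(k+1)\psi(\pi)^k$.
- If $p$ is inert, then $a(p^k)=0$ for odd $k$, and $|a(p^k)|=1$ for even $k$.
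- Otherwise $(p)=\mathfrak p\mathfrak p'$ with $\mathfrak p$ nonprincipal. The ratio $\chi(\mathfrak p')/\chi(\mathfrak p)$ depends only on the ideal class, because $\psi$ is invariant under conjugation. For $p=7$ we may take $\mathfrak p^2=(8+\sqrt{15})$, so the ratio is $\psi(7)/\psi(8+\sqrt{15})=\iota/(-\iota)=-1$. Hence $a(p^k)=0$ for odd $k$, and $a(p^k)=\chi(\mathfrak p)^k$ for even $k$.

With (6.2), this gives the formula for $|\Delta(n)|$. The primes $\equiv\pm1,\pm11\pmod{60}$ have density $1/4$, so the standard sieve bound gives $O(X/(\log X)^{3/4})$ nonzero values. In particular, $\Delta(n)=0$ infinitely often.

We also have $a(7^4)=(-\iota)^2=-1$ and $61\equiv7^4\equiv1\pmod{60}$. Given $m\ge1$, take $N=N_0\cdot61^{m-1}\cdot7^{4j}$ with $j\ge1$, where $N_0=59$ for $\sigma_G$ and $N_0=11$ for $\sigma_H$. Then $|\Delta(n)|=m$, and the sign alternates with $j$. So every integer occurs infinitely often. ∎

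## 7. Limits of the results

For $K\ge2$ the statistic $w$ is not the largest part, and no formula for the largest part is claimed there. Proposition 6 is proved bijectively for $\mathcal G$ and $\mathcal B$, but the later steps use generating functions. A direct near-bijection for Theorem 1, in the sense of Andrews and of Chen and Ji, remains open.
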